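\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}

\title[A short proof for stochastic Volterra equations with jumps]{On non-negative solutions of stochastic Volterra equations with jumps: a short proof}
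\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Alfonsi and Szulda on strong existence, pathwise uniqueness and non-negativity for one-dimensional stochastic Volterra equations with jumps and H\"older coefficients. All three conclusions come from one comparison inequality. For two solutions it gives uniqueness, for a solution and the zero process it gives non-negativity, and for two Euler schemes it gives existence. No existence theorem for stochastic differential equations is used. The result covers the Volterra alpha-stable Cox--Ingersoll--Ross process.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the stochastic Volterra equation
\begin{equation}\label{eq:SVE}
\begin{aligned}
X_t &= X_0+\int_0^t K(t-s)\,\mu(X_s)\,\ud s+\int_0^t K(t-s)\,\sigma(X_s)\,\ud B_s\\
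&\quad+\int_0^t\int_U K(t-s)\,\eta(X_{s-},u)\,\tN(\ud s,\ud u),
\end{aligned}
\end{equation}
driven by a Brownian motion $B$ and a compensated Poisson random measure $\tN$. The coefficients $\sigma$ and $\eta$ are only locally $1/2$-H\"older, and the jumps may have infinite variance.

For $K\equiv1$, Fu and Li~\cite{FL10} and Li and Mytnik~\cite{LM11} obtained non-negative strong solutions by extending the method of Yamada and Watanabe~\cite{YW71} to jumps. For regular kernels and $\eta\equiv0$, strong well-posedness is due to Abi Jaber and El Euch~\cite{AJEE19} and Pr\"omel and Scheffels~\cite{PS23}. Weak solutions with square integrable jumps are studied in~\cite{AJ21,AJCLP21}. Alfonsi and Szulda~\cite[Theorem 2.7]{AS25} proved that Equation~\eqref{eq:SVE} has a pathwise unique non-negative c\`adl\`ag solution when $K$ is $C^2$, non-increasing and preserves non-negativity in the sense of Alfonsi~\cite{Alf25}.

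Their proof, the only one we know of, rests on the splitting scheme of~\cite{Alf25}, which is also used in~\cite{AJAS25}. On each time step a jump equation is solved by the theorem of Li and Mytnik. Three approximating processes are then compared, a second Yamada--Watanabe argument is needed besides the one for uniqueness, and solutions for truncated coefficients are pasted together. Our purpose is to prove the same theorem (Theorem~\ref{thm:main} below) without these steps, from textbook stochastic calculus.

The strategy has two ingredients. The first is that, when $K(0)=1$, a solution of~\eqref{eq:SVE} reverts to its own past: for a finite non-negative measure $\nu$,
\begin{equation}\label{eq:delay_intro}
\ud X_t=\mu(X_t)\,\ud t+\sigma(X_t)\,\ud B_t+\int_U\eta(X_{t-},u)\,\tN(\ud t,\ud u)+\int\bigl(X_{(t-r)^+}-X_t\bigr)\,\nu(\ud r)\,\ud t .
\end{equation}
The last term increases with the past values, so one can estimate the \emph{positive part} of a difference. Non-negativity is then a comparison with zero, and the approximations need not be non-negative. The explicit Euler scheme is therefore enough.

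The second ingredient handles the discretization error. It\^o's formula for the difference $z$ of two schemes produces a drift $G(z,x,y)$, where $x$ and $y$ are the values at which the coefficients are frozen. The Yamada--Watanabe bound holds only when $z=x-y$. One can restore this equality by moving $x$ and $y$, as in~\cite[Lemma B.2]{AS25}, but these variables enter through the irregular coefficients. We move $z$ instead. It enters only through the smooth test function, so $G$ is Lipschitz in $z$. As a result, the estimate that proves uniqueness also proves that the schemes converge.

Both ingredients have precedents. The measure $\nu$ comes from the resolvent of the first kind of $K$, whose monotonicity was studied by Cl\'ement and Nohel~\cite{CN81} and used for non-negativity by Abi Jaber et al.~\cite{AJLP19}. That our kernels have this property is part of~\cite[Theorem 2.17]{Alf25}; we reprove what we need, using a test sequence from that paper. For sums of exponentials and Brownian noise, Huber~\cite[Section 3]{Hub26} derives comparison from a rewriting of the type~\eqref{eq:delay_intro}. Other comparison theorems are in~\cite{Alf25,CF24}. Our treatment of the discretization error adapts Krylov's existence proof for monotone coefficients~\cite{Kry90}, where the test function is quadratic. Euler schemes under Yamada--Watanabe conditions go back to Yamada~\cite{Yam78}; see Zhao~\cite{Zha08} for $K\equiv1$ and square integrable jumps. The bound on $G$ at $z=x-y$ is that of~\cite{YW71,LM11}. What this note adds is the reduction of the whole theorem to one inequality, Proposition~\ref{prop:comparison}.

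Section~\ref{sec:main} states the theorem and fixes the notation. Section~\ref{sec:uniq} proves the comparison inequality, and with it uniqueness and non-negativity. Section~\ref{sec:exist} proves existence, and Section~\ref{sec:levy} treats the alpha-stable example. The three lemmas used along the way are proved in Appendices~\ref{app:aux} and~\ref{app:YW}.

\section{Assumptions and main result}\label{sec:main}

We work on a filtered probability space $(\Omega,\mathcal F,\FF,\PP)$ with the usual conditions. It carries an $\FF$-Brownian motion $B$ and an independent $\FF$-Poisson random measure $N$ on $\R_+\times U$ with intensity $\ud t\,\pi(\ud u)$. Here $U$ is a complete separable metric space, $\pi$ is $\sigma$-finite, and $\tN:=N-\ud t\,\pi(\ud u)$. The functions $\mu,\sigma:\R\to\R$ are continuous, $\eta:\R\times U\to\R$ is Borel, and we write
\[
h(x,y,u):=\eta(x,u)-\eta(y,u).
\]
Let $\DD$ be the space of c\`adl\`ag adapted processes, up to indistinguishability. A \emph{c\`adl\`ag solution} is a process $X\in\DD$ for which~\eqref{eq:SVE} holds almost surely at each $t\ge0$. The following hypotheses are those of~\cite{AS25}.

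\begin{ass}\label{ass:growth}
For some $L>0$ and all $x\in\R$,
\[
|\mu(x)|+\sigma(x)^2+\int_U\bigl(|\eta(x,u)|\wedge\eta(x,u)^2\bigr)\,\pi(\ud u)\le L(1+|x|).
\]
\end{ass}

\begin{ass}\label{ass:local}
Each function $\eta(\cdot,u)$ is non-decreasing. For each $m\ge1$ there are $L'_m>0$ and a Borel function $f_m:U\to\R_+$ with $\int_U(f_m\wedge f_m^2)\,\ud\pi<\infty$ such that, for $x,y\in[-m,m]$ and $u\in U$,
\[
|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|^2\le L'_m|x-y|,\qquad |h(x,y,u)|\le|x-y|^{1/2}f_m(u).
\]
\end{ass}

\begin{ass}\label{ass:boundary}
We have $\mu(0)\ge0$, $\sigma(0)=0$ and $\eta(0,\cdot)=0$.
\end{ass}

\begin{defn}[{\cite[Definition 2.1]{Alf25}}]\label{def:preserve}
A kernel $K:\R_+\to\R_+$ with $K(0)>0$ \emph{preserves non-negativity} if the following holds for all finite families $0\le t_1<\dots<t_M$ and $x_1,\dots,x_M\in\R$: whenever the function $t\mapsto\sum_{j:\,t_j\le t}x_jK(t-t_j)$ is non-negative at $t_1,\dots,t_M$, it is non-negative on $\R_+$.
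\end{defn}

\begin{thm}\label{thm:main}
Let $X_0\ge0$ and let Assumptions~\ref{ass:growth}, \ref{ass:local} and~\ref{ass:boundary} hold. Let $K\in C^1(\R_+,\R_+)$ be a non-increasing kernel with $K(0)>0$ that preserves non-negativity. Then Equation~\eqref{eq:SVE} has a c\`adl\`ag solution $X$, every c\`adl\`ag solution is indistinguishable from $X$, and $\PP(X_t\ge0,\ \forall t\ge0)=1$.
\end{thm}

This is~\cite[Theorem 2.7]{AS25}, with $C^1$ in place of $C^2$ because we never use $K''$. The proof is completed in Section~\ref{sec:exist}, and the hypotheses are in force from now on. Dividing $K$ by $K(0)$ and multiplying $\mu,\sigma,\eta$ by $K(0)$ preserves both the equation and the hypotheses, so we assume $K(0)=1$.

For a c\`adl\`ag path $H$, set $H^*_t:=\sup_{s\le t}|H_s|$ and $(\cK H)_t:=H_t+\int_0^tK'(t-s)H_s\,\ud s$. Since $\int_0^\infty|K'|\le1$,
\begin{equation}\label{eq:Kbound}
(\cK H)^*_t\le2H^*_t .
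\end{equation}
If $H$ is a semimartingale with $H_0=0$, integration by parts gives $\int_0^tK(t-s)\,\ud H_s=(\cK H)_t$ almost surely. For $\xi\in\DD$, Assumption~\ref{ass:growth} and the local boundedness of the paths allow us to define
\[
Z^\xi_t:=\int_0^t\mu(\xi_{s-})\,\ud s+\int_0^t\sigma(\xi_{s-})\,\ud B_s+\int_0^t\int_U\eta(\xi_{s-},u)\,\tN(\ud s,\ud u),
\qquad \Phi(\xi):=X_0+\cK Z^\xi .
\]
The c\`adl\`ag solutions are thus the fixed points of $\Phi:\DD\to\DD$.

To localize, fix a horizon $T>0$ and set, for $m\ge1$ and $\xi,\zeta\in\DD$,
\[
\tau_m(\xi,\zeta):=T\wedge\inf\{t\ge0:|\xi_t|\vee|\zeta_t|>m\},\qquad c_m:=L'_m+\int_U(f_m\wedge f_m^2)\,\ud\pi .
\]
Then $\xi_{s-},\zeta_{s-}\in[-m,m]$ for $0<s\le\tau_m(\xi,\zeta)$. For $x,y\in[-m,m]$, both $|x-y|$ and $|x-y|^{1/2}$ are at most $\sqrt{2m|x-y|}$, so Assumption~\ref{ass:local} gives
\begin{equation}\label{eq:coef}
|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|^2+\int_U(|h|\wedge h^2)(x,y,u)\,\pi(\ud u)\le c_m\sqrt{2m|x-y|}\le2mc_m .
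\end{equation}
Constants may depend on $T$ and on the data of the equation. Any further dependence is shown by a subscript.

\section{Pathwise uniqueness and non-negativity}\label{sec:uniq}

In the next statement, $\xi$ and $\zeta$ are arbitrary processes. The last term of~\eqref{eq:comparison} will be zero for solutions and small for Euler schemes.

\begin{prop}\label{prop:comparison}
For every $m\ge1$ and $\varepsilon>0$ there is a constant $C_{m,\varepsilon}$ with the following property. Let $\xi,\zeta\in\DD$, $z_0\le0$ and $a\ge0$, and set
\[
H_t:=Z^\xi_t-Z^\zeta_t-at,\qquad D:=z_0+\cK H,\qquad\tau:=\tau_m(\xi,\zeta).
\]
Then
\begin{equation}\label{eq:comparison}
\EE\int_0^\tau D_s^+\,\ud s\le\varepsilon+C_{m,\varepsilon}\,\EE\int_0^\tau\bigl|D_s-(\xi_s-\zeta_s)\bigr|\,\ud s .
\end{equation}
\end{prop}

\begin{proof}
Write $\Delta$ for the last expectation in~\eqref{eq:comparison}. By Lemma~\ref{lem:moment}, \eqref{eq:coef} and~\eqref{eq:Kbound}, we have $\EE[D^*_\tau]<\infty$, so $v(t):=\EE[D^+_{t\wedge\tau}]$ is bounded. By Lemma~\ref{lem:delay},
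\[
\ud D_s=\ud H_s+A_s\,\ud s,\qquad A_s:=\int\bigl(D_{(s-r)^+}-D_s\bigr)\,\nu(\ud r),
\]
where $\nu$ is a non-negative measure of finite mass $|\nu|$.

Let $\delta\in(0,1)$ and take $\varphi$, $R$ and $G$ from Appendix~\ref{app:YW}. Since $\varphi(z_0)=0$, It\^o's formula reads
\begin{align*}
\varphi(D_{t\wedge\tau})&=\int_0^{t\wedge\tau}\varphi'(D_{s-})\,\ud D_s+\frac12\int_0^{t\wedge\tau}\varphi''(D_s)\bigl(\sigma(\xi_s)-\sigma(\zeta_s)\bigr)^2\,\ud s\\
&\quad+\int_0^{t\wedge\tau}\int_UR\bigl(D_{s-},h(\xi_{s-},\zeta_{s-},u)\bigr)\,N(\ud s,\ud u).
\end{align*}
In the first integral, the terms driven by $B$ and $\tN$ are martingales, by $|\varphi'|\le1$, \eqref{eq:coef} and Lemma~\ref{lem:moment}. In the last one $R\ge0$, so replacing $N$ by its intensity does not change the expectation. Hence
\[
\EE[\varphi(D_{t\wedge\tau})]=\EE\int_0^{t\wedge\tau}\Bigl(G(D_s,\xi_s,\zeta_s)+\varphi'(D_s)(A_s-a)\Bigr)\,\ud s .
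\]
Using first $0\le\varphi'(z)\le\ind_{\{z>0\}}$ and then $D_0^+=0$, we get
\[
\int_0^{t\wedge\tau}\varphi'(D_s)(A_s-a)\,\ud s\le\int\!\!\int_0^{t\wedge\tau}D^+_{(s-r)^+}\,\ud s\,\nu(\ud r)\le|\nu|\int_0^{t\wedge\tau}D_s^+\,\ud s .
\]
We bound $G$ by Lemma~\ref{lem:YW} and use $z^+\le\delta+\varphi(z)$ to obtain
\[
v(t)\le\delta+c_mT\sqrt\delta+\Lambda_{m,\delta}\,\Delta+(c_m+|\nu|)\int_0^tv(s)\,\ud s,\qquad t\le T.
\]
Gr\"onwall's lemma now gives
\[
\EE\int_0^\tau D_s^+\,\ud s\le\int_0^Tv(s)\,\ud s\le Te^{(c_m+|\nu|)T}\bigl(\delta+c_mT\sqrt\delta+\Lambda_{m,\delta}\,\Delta\bigr).
\]
This is~\eqref{eq:comparison} once $\delta$ is chosen small enough in terms of $m$ and $\varepsilon$.
\end{proof}

\begin{cor}\label{cor:uniq}
Let $X$ and $Y$ be c\`adl\`ag solutions with initial values $0\le X_0\le Y_0$. Then, almost surely, $0\le X_t\le Y_t$ for all $t\ge0$. In particular, pathwise uniqueness holds.
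\end{cor}

\begin{proof}
Suppose that $D=\xi-\zeta$ in Proposition~\ref{prop:comparison}. Then $\int_0^\tau D_s^+\,\ud s=0$ almost surely, since $\varepsilon$ is arbitrary. Letting $m$ and then $T$ tend to infinity, we get $D\le0$ by right-continuity.

The choice $(\xi,\zeta,z_0,a)=(X,Y,X_0-Y_0,0)$ gives $D=X-Y$, hence $X\le Y$. By Assumption~\ref{ass:boundary}, the zero process satisfies $Z^0_t=\mu(0)t$ with $\mu(0)\ge0$. The choice $(\xi,\zeta,z_0,a)=(0,X,-X_0,\mu(0))$ therefore gives $D=-X$, hence $X\ge0$.
\end{proof}

\section{Strong existence and Euler approximation scheme}\label{sec:exist}

For $n\ge1$, the Euler scheme is defined by
\begin{equation}\label{eq:euler}
X^n=\Phi(\xi^n),\qquad\xi^n_t=X^n_{\lfloor nt\rfloor/n}.
\end{equation}
This is an explicit recursion, because $\Phi(\xi)$ on $[0,k/n]$ depends only on $\xi$ on $[0,k/n)$.

\begin{lem}\label{lem:euler}
There is a constant $C$ such that, for all $n\ge1$,
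\[
\EE[(X^n)^*_T]\le C\qquad\text{and}\qquad e_n:=\EE\int_0^T|X^n_t-\xi^n_t|\,\ud t\le\frac C{\sqrt n}.
\]
\end{lem}

\begin{proof}
Let $w(t):=\EE[(X^n)^*_t]$. We combine~\eqref{eq:Kbound}, Lemma~\ref{lem:moment} and Assumption~\ref{ass:growth} with the inequality $2I+2\sqrt I\le1+3I$ to get
\[
w(t)\le X_0+2+6L\int_0^t\bigl(1+w(\lfloor ns\rfloor/n)\bigr)\,\ud s .
\]
By induction over the grid, $w$ is finite. As $w$ is non-decreasing, Gr\"onwall's lemma bounds $w(T)$ uniformly in $n$.

Next let $t\le T$, $s:=\lfloor nt\rfloor/n$ and $I_n:=L(1+w(T))/n$. Lemma~\ref{lem:delay}, followed by Lemma~\ref{lem:moment} on $(s,t]$, gives
\[
\EE|X^n_t-X^n_s|\le\EE\bigl|Z^{\xi^n}_t-Z^{\xi^n}_s\bigr|+\frac{2|\nu|\,w(T)}n\le2I_n+2\sqrt{I_n}+\frac{2|\nu|\,w(T)}n .\qedhere
\]
\end{proof}

Set $d_T(\xi,\zeta):=\EE[1\wedge(\xi-\zeta)^*_T]$. The pseudo-distances $d_T$, $T>0$, define uniform convergence on compacts in probability, for which $\DD$ is complete~\cite[Section II.4]{Pro05}.

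\begin{lem}\label{lem:cont}
For every $m\ge1$ there is a constant $C_m$ such that, for $\xi,\zeta\in\DD$ and $\tau:=\tau_m(\xi,\zeta)$,
\[
d_T\bigl(\Phi(\xi),\Phi(\zeta)\bigr)\le\PP(\xi^*_T>m)+\PP(\zeta^*_T>m)+C_m\Bigl(\EE\int_0^\tau|\xi_s-\zeta_s|\,\ud s\Bigr)^{1/4}.
\]
\end{lem}

\begin{proof}
The sum of the two probabilities bounds $\PP(\tau<T)$. Let $I$ be the quantity of Lemma~\ref{lem:moment} for $Z^\xi-Z^\zeta$ stopped at $\tau$. By that lemma and~\eqref{eq:Kbound},
\[
\EE\bigl[(\Phi(\xi)-\Phi(\zeta))^*_\tau\bigr]\le4\bigl(1+\sqrt I\bigr)\sqrt I .
\]
Moreover, \eqref{eq:coef} and the Cauchy--Schwarz inequality give both $I\le2mc_mT$ and $I^2\le2mc_m^2T\,\EE\int_0^\tau|\xi_s-\zeta_s|\,\ud s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:uniq}, it only remains to find a fixed point of $\Phi$. Apply Proposition~\ref{prop:comparison} with $z_0=a=0$ to the pairs $(\xi^n,\xi^p)$ and $(\xi^p,\xi^n)$, for which $D=\pm(X^n-X^p)$. With the triangle inequality, this gives
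\[
\EE\int_0^{\tau_m(\xi^n,\xi^p)}|\xi^n_s-\xi^p_s|\,\ud s\le2\varepsilon+(2C_{m,\varepsilon}+1)(e_n+e_p).
\]
Since $e_n\to0$ and $\varepsilon$ is arbitrary, the left-hand side tends to $0$ as $n,p\to\infty$. Lemma~\ref{lem:euler} also gives $\PP((\xi^n)^*_T>m)\le C/m$. Hence, by Lemma~\ref{lem:cont},
\[
\limsup_{n,p\to\infty}d_T(X^n,X^p)\le2C/m\qquad\text{for every }m\ge1.
\]
So $(X^n)$ is Cauchy for every $d_T$, and it converges to some $X\in\DD$.

To identify the limit, note that
\[
\EE\int_0^{\tau_m(\xi^n,X)}|\xi^n_s-X_s|\,\ud s\le\EE\int_0^T(2m)\wedge|\xi^n_s-X_s|\,\ud s\le e_n+2mT\,d_T(X^n,X)\longrightarrow0 .
\]
A second use of Lemma~\ref{lem:cont} yields
\[
d_T\bigl(X,\Phi(X)\bigr)=\lim_{n\to\infty}d_T\bigl(\Phi(\xi^n),\Phi(X)\bigr)\le C/m+\PP(X^*_T>m).
\]
Letting $m\to\infty$ for each $T$, we conclude that $X=\Phi(X)$.
\end{proof}

\begin{rem}
The longer argument of~\cite{AS25} has by-products that are not part of Theorem~\ref{thm:main} and that we do not recover. These are a non-negative scheme, a logarithmic rate of convergence under global H\"older conditions, and a uniqueness statement for more general kernels and moduli of continuity.
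\end{rem}

\section{Application: the Volterra alpha-stable Cox--Ingersoll--Ross process}\label{sec:levy}

Let $\alpha\in(1,2)$, $U=\R_+$ and $\pi(\ud u)=u^{-1-\alpha}\ind_{\{u>0\}}\,\ud u$. Then $S_t:=\int_0^t\int_Uu\,\tN(\ud s,\ud u)$ is a centred $\alpha$-stable process with positive jumps. We recover the process constructed in~\cite[Corollary 5.3]{AS25}.

\begin{cor}
Let $K$ be as in Theorem~\ref{thm:main}, $\kappa\in\R$ and $X_0,b,\bar\sigma,\bar\eta\ge0$. The equation
\[
X_t=X_0+\int_0^tK(t-s)\Bigl((b-\kappa X_s)\,\ud s+\bar\sigma\,(X_s^+)^{1/2}\,\ud B_s+\bar\eta\,(X_{s-}^+)^{1/\alpha}\,\ud S_s\Bigr)
\]
has a pathwise unique c\`adl\`ag solution. This solution is non-negative, and the Euler scheme~\eqref{eq:euler} converges to it uniformly on compacts in probability.
\end{cor}

\begin{proof}
Here $\eta(x,u)=\bar\eta\,u\,(x^+)^{1/\alpha}$, which is non-decreasing in $x$ and vanishes at $x=0$. By scaling,
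\[
\int_U(|\eta|\wedge\eta^2)(x,u)\,\pi(\ud u)=\bar\eta^{\,\alpha}x^+\int_U(u\wedge u^2)\,\pi(\ud u),
\]
and the last integral is finite. Since $1/2<1/\alpha<1$, we may take $f_m(u)=\bar\eta\,(2m)^{1/\alpha-1/2}u$. The conditions on $\mu$ and $\sigma$ are immediate, so Theorem~\ref{thm:main} and its proof apply.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}

The first lemma is the usual separation of small and large jumps; compare~\cite[Proposition A.2]{AS25}. We apply it on stochastic intervals by multiplying the integrands by an indicator.

\begin{lem}\label{lem:moment}
Let $H_t=\int_0^t\beta_s\,\ud s+\int_0^t\gamma_s\,\ud B_s+\int_0^t\int_Ug_s(u)\,\tN(\ud s,\ud u)$, with predictable integrands such that
\[
I:=\EE\int_0^T\Bigl(|\beta_s|+\gamma_s^2+\int_U(|g_s|\wedge g_s^2)\,\ud\pi\Bigr)\,\ud s<\infty .
\]
Then $\EE[H^*_T]\le2I+2\sqrt I$, and both stochastic integrals are martingales on $[0,T]$.
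\end{lem}

\begin{proof}
The process $M:=\int\gamma\,\ud B+\iint g\ind_{\{|g|\le1\}}\,\ud\tN$ is a sum of two orthogonal square integrable martingales, with $\EE[M_T^2]\le I$. Doob's inequality gives $\EE[M^*_T]\le2\sqrt I$. The function $g\ind_{\{|g|>1\}}$ is integrable for $\PP\otimes\ud s\otimes\pi$, so its integral against $\tN$ is a martingale too. Finally,
\[
(H-M)^*_T\le\int_0^T|\beta_s|\,\ud s+\int_0^T\int_U|g_s(u)|\ind_{\{|g_s(u)|>1\}}\bigl(N(\ud s,\ud u)+\ud s\,\pi(\ud u)\bigr),
\]
and the right-hand side has expectation at most $2I$.
\end{proof}

The second lemma is deterministic. It is the only place where Definition~\ref{def:preserve} is used. Recall that $K(0)=1$.

\begin{lem}\label{lem:delay}
There is a finite non-negative measure $\nu$ on $(0,\infty]$ such that, for every $z_0\in\R$ and every c\`adl\`ag path $H$ with $H_0=0$, the path $D:=z_0+\cK H$ satisfies
\[
D_t=z_0+H_t+\int_0^t\int\bigl(D_{(s-r)^+}-D_s\bigr)\,\nu(\ud r)\,\ud s,\qquad t\ge0.
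\]
\end{lem}

\begin{proof}
Write $*$ for convolution on $\R_+$. We first construct a bounded non-increasing function $\ell\ge0$ such that
\begin{equation}\label{eq:resolvent}
K+\ell*K=1 .
\end{equation}
Fix $n\ge1$, put $k_i:=K(i/n)$, and define $\lambda_0=1,\lambda_1,\lambda_2,\dots$ recursively by
\begin{equation}\label{eq:discrete}
\sum_{j=0}^i\lambda_jk_{i-j}=1,\qquad i\ge0 .
\end{equation}
These numbers are non-negative by induction: as $K$ is non-increasing,
\[
\lambda_i=1-\sum_{j<i}\lambda_jk_{i-j}\ge1-\sum_{j<i}\lambda_jk_{i-1-j}=0,\qquad i\ge1.
\]
They are also non-increasing. Indeed, let $x_0:=1$ and $x_j:=\lambda_j-\lambda_{j-1}$ for $j\ge1$. By~\eqref{eq:discrete}, the sum $\sum_{j\le i}x_jk_{i-j}$ equals $1$ for $i=0$ and $0$ for $i\ge1$. For $i\ge1$, Definition~\ref{def:preserve} therefore applies to the weights $x_0,\dots,x_{i-1}$ at the times $0,\dots,(i-1)/n$. At $t=i/n$ it gives $0\le\sum_{j<i}x_jk_{i-j}=-x_i$.

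Thus $\ell_n(s):=n\lambda_{\lceil ns\rceil}$ is non-increasing on $(0,\infty)$, and
\[
0\le\ell_n\le n\lambda_1=n\bigl(1-K(1/n)\bigr)\le\max_{[0,1]}|K'| .
\]
By Helly's theorem, a uniformly bounded sequence of monotone functions has a pointwise convergent subsequence. Let $\ell$ be such a limit of $(\ell_n)$. With $t_n:=\lfloor nt\rfloor/n$, Equation~\eqref{eq:discrete} reads
\[
K(t_n)+\int_0^{t_n}K\bigl(t_n-\lceil ns\rceil/n\bigr)\,\ell_n(s)\,\ud s=1,
\]
and~\eqref{eq:resolvent} follows by dominated convergence. After changing $\ell$ on a countable set, we can write $\ell(s)=\nu((s,\infty])$ for a finite non-negative measure $\nu$ on $(0,\infty]$.

Now let $V:=\cK H=D-z_0$. From $1*K'=K-1$ we get $1*V=K*H$, and then $1*(V+\ell*V)=1*H$ by~\eqref{eq:resolvent}. Taking right derivatives gives $V=H-\ell*V$. Finally, by Fubini's theorem and $V_0=0$,
\[
(\ell*V)_t=\int\!\!\int_{(t-r)^+}^tV_s\,\ud s\,\nu(\ud r)=\int_0^t\int\bigl(V_s-V_{(s-r)^+}\bigr)\,\nu(\ud r)\,\ud s .\qedhere
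\]
\end{proof}

\section{On the Yamada--Watanabe functions}\label{app:YW}

Let $\delta\in(0,1)$. Since $\int_0^\delta\ud z/z=\infty$, there is a smooth probability density $\psi$, compactly supported in $(0,\delta)$, with $\psi(z)\le\delta/z$ for $z>0$. Define $\varphi$ by $\varphi''=\psi$ and $\varphi=0$ on $(-\infty,0]$. Then $\varphi$ is convex, its first three derivatives are bounded, and
\[
0\le\varphi'(z)\le\ind_{\{z>0\}},\qquad z^+-\delta\le\varphi(z)\le z^+ .
\]
Set $R(z,q):=\varphi(z+q)-\varphi(z)-q\,\varphi'(z)\ge0$ and
\[
G(z,x,y):=\varphi'(z)\bigl(\mu(x)-\mu(y)\bigr)+\frac12\varphi''(z)\bigl(\sigma(x)-\sigma(y)\bigr)^2+\int_UR\bigl(z,h(x,y,u)\bigr)\,\pi(\ud u).
\]

\begin{lem}\label{lem:YW}
For every $m\ge1$ there is a constant $\Lambda_{m,\delta}$ such that, for all $z\in\R$ and $x,y\in[-m,m]$,
\[
G(z,x,y)\le c_m\bigl(z^++\sqrt\delta\bigr)+\Lambda_{m,\delta}\,|z-(x-y)| .
\]
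\end{lem}

\begin{proof}
Suppose first that $z=x-y$. By Assumption~\ref{ass:local}, the first two terms of $G$ are at most $L'_mz^+$ and $L'_m\delta$. Let $q:=h(x,y,u)$. As $\eta(\cdot,u)$ is non-decreasing, $q\le0$ when $z\le0$ and $q\ge0$ when $z\ge0$. If $z\notin(0,\delta)$, then $\varphi$ is affine between $z$ and $z+q$, so $R(z,q)=0$. If $z\in(0,\delta)$, then $0\le q\le\sqrt z\,f_m(u)$ and $\varphi''\le\delta/z$ on $[z,\infty)$. Together with $0\le\varphi'\le1$, this gives
\[
R(z,q)\le q\wedge\frac{\delta q^2}{2z}\le\sqrt\delta\,\bigl(f_m(u)\wedge f_m(u)^2\bigr).
\]
Integrating in $u$ proves the claim when $z=x-y$.

For general $z$, the boundedness of $\varphi''$ and $\varphi'''$ gives
\[
|\partial_zR(z,q)|=|\varphi'(z+q)-\varphi'(z)-q\,\varphi''(z)|\le C_\delta\,(|q|\wedge q^2).
\]
By~\eqref{eq:coef}, the function $z\mapsto G(z,x,y)-c_mz^+$ is therefore Lipschitz on $\R$, uniformly in $x,y\in[-m,m]$. We take for $\Lambda_{m,\delta}$ a common Lipschitz constant and compare with the value at $x-y$.
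\end{proof}

\begin{thebibliography}{AJCLP21}

\bibitem[AJ21]{AJ21}
E.~Abi~Jaber.
Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels.
{\em Bernoulli}, 27(3):1583--1615, 2021.

\bibitem[AJAS25]{AJAS25}
E.~Abi~Jaber, A.~Alfonsi, and G.~Szulda.
Weak solutions of stochastic Volterra equations in convex domains with general kernels.
arXiv:2506.04911, 2025.

\bibitem[AJCLP21]{AJCLP21}
E.~Abi~Jaber, C.~Cuchiero, M.~Larsson, and S.~Pulido.
A weak solution theory for stochastic Volterra equations of convolution type.
{\em Ann. Appl. Probab.}, 31(6):2924--2952, 2021.

\bibitem[AJEE19]{AJEE19}
E.~Abi~Jaber and O.~El~Euch.
Multifactor approximation of rough volatility models.
{\em SIAM J. Financial Math.}, 10(2):309--349, 2019.

\bibitem[AJLP19]{AJLP19}
E.~Abi~Jaber, M.~Larsson, and S.~Pulido.
Affine Volterra processes.
{\em Ann. Appl. Probab.}, 29(5):3155--3200, 2019.

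\bibitem[Alf25]{Alf25}
A.~Alfonsi.
Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation.
{\em Stochastic Process. Appl.}, 181:104535, 2025.

\bibitem[AS25]{AS25}
A.~Alfonsi and G.~Szulda.
On non-negative solutions of stochastic Volterra equations with jumps and non-Lipschitz coefficients.
{\em Bernoulli}, 31(4):2890--2915, 2025. Statements are numbered as in arXiv:2402.19203.

\bibitem[CF24]{CF24}
O.~Ca\~nadas and M.~Friesen.
Comparison principles for stochastic Volterra equations.
arXiv:2403.15801, 2024.

\bibitem[CN81]{CN81}
Ph.~Cl\'ement and J.~A. Nohel.
Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels.
{\em SIAM J. Math. Anal.}, 12(4):514--535, 1981.

\bibitem[FL10]{FL10}
Z.~Fu and Z.~Li.
Stochastic equations of non-negative processes with jumps.
{\em Stochastic Process. Appl.}, 120(3):306--330, 2010.

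\bibitem[Hub26]{Hub26}
F.~Huber.
When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold.
arXiv:2612.11270, 2026.

\bibitem[Kry90]{Kry90}
N.~V. Krylov.
A simple proof of the existence of a solution to the It\^o equation with monotone coefficients.
{\em Theory Probab. Appl.}, 35(3):583--587, 1990.

\bibitem[LM11]{LM11}
Z.~Li and L.~Mytnik.
Strong solutions for stochastic differential equations with jumps.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47(4):1055--1067, 2011.

\bibitem[Pro05]{Pro05}
P.~Protter.
{\em Stochastic Integration and Differential Equations}.
Springer, Berlin, second edition, 2005.

\bibitem[PS23]{PS23}
D.~J. Pr\"omel and D.~Scheffels.
Stochastic Volterra equations with H\"older diffusion coefficients.
{\em Stochastic Process. Appl.}, 161:291--315, 2023.

\bibitem[Yam78]{Yam78}
T.~Yamada.
Sur une construction des solutions d'\'equations diff\'erentielles stochastiques dans le cas non-lipschitzien.
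{\em S\'eminaire de probabilit\'es de Strasbourg}, 12:114--131, 1978.

\bibitem[YW71]{YW71}
T.~Yamada and S.~Watanabe.
On the uniqueness of solutions of stochastic differential equations.
{\em J. Math. Kyoto Univ.}, 11(1):155--167, 1971.

\bibitem[Zha08]{Zha08}
J.~Zhao.
Strong solutions of a class of SDEs with jumps.
arXiv:0810.1908, 2008.

\end{thebibliography}

\end{document}
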